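\documentclass[10pt, a4paper]{amsart}

\usepackage{mathrsfs, amsmath, amsthm, amssymb}
\usepackage[linktocpage]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{\mathbf{Mod}}
\DeclareMathOperator{\Vect}{\mathbf{Vect}}
\DeclareMathOperator{\Coh}{\mathbf{Coh}}
\DeclareMathOperator{\QCoh}{\mathbf{QCoh}}
\newcommand{\ca}[1]{\mathscr{#1}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

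\title{Ranks of morphisms and uniqueness of fiber functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Deligne's theorem on the $\mathit{fpqc}$-local uniqueness of fiber functors of a Tannakian category over an arbitrary field. Faithful flatness of the scheme of isomorphisms is read off from the generators and relations of its coordinate ring, using the description of the rank of a matrix by its minors. No auxiliary abelian category is constructed, and imperfect fields need no separate treatment.

The same computation with minors shows that scalar extensions of Tannakian categories, and weakly Tannakian categories with simple unit object, are Tannakian.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section:introduction}

The definition of a Tannakian category $\ca{T}$ over a field $k$ asks only for the existence of one fiber functor. Its description in terms of a gerbe rests on a theorem of Deligne \cite[1.12, 1.13]{DELIGNE}: two fiber functors over a $k$-scheme always become isomorphic on an $\mathit{fpqc}$-cover. The isomorphisms between them are the points of an explicit algebra, and the difficulty is to show that this algebra is faithfully flat.

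For arbitrary $k$, the proofs we know of construct a second abelian tensor category and show that it is rigid. In \cite{DELIGNE} this is the tensor product $\ca{T} \boxtimes \ca{T}$, and imperfect fields cause considerable extra work. Sch\"appi \cite{SCHAEPPI}, following a suggestion of Grothendieck recorded in \cite{DELIGNE_SEMI_SIMPLE}, uses duality and product theorems for weakly Tannakian categories to pass from $\ca{T} \boxtimes \ca{T}$ to a scalar extension of $\ca{T}$. He then treats separable, purely inseparable and transcendental extensions in turn, the finite case being due to Deligne \cite[Th\'eor\`eme~5.4]{DELIGNE_SEMI_SIMPLE}. A second argument in \cite[\S 4.1]{SCHAEPPI} avoids the case distinction by means of Adams algebras and theorems of Flanders and Ramras on exterior powers. The rigidity in question is not a formality: for scalar extensions of general tensor categories it is listed as an open problem in \cite{COULEMBIER_SHERMAN}.

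Our proof bypasses this step. Given a fiber functor $v$ over a field $K$, we merely tensor the spaces of morphisms of $\ca{T}$ with $K$. If $f$ is a morphism of the resulting additive category and $w$ is a fiber functor over a $K$-algebra, then $w(f)$ has projective cokernel, and its rank does not depend on $w$. The algebra of isomorphisms between $v$ and $w$ is by definition a filtered colimit of such cokernels, so it is flat. The equation $1=0$ in one of its fibers is a condition on ranks, so it can be tested with $w=v$, where it is false.

The ingredients have precedents. The algebra of isomorphisms is that of \cite[\S 6]{DELIGNE}. Lemma~\ref{lemma:faithful} is well known, compare \cite[\S 2]{DELIGNE} and \cite[Lemma~3.4]{OSULLIVAN}. Exterior powers of objects are combined with simplicity of the unit in \cite[Th\'eor\`eme~5.4]{DELIGNE_SEMI_SIMPLE} and \cite[Lemma~4.1.2]{SCHAEPPI}, which are the arguments closest to ours. Lemma~\ref{lemma:rank} is a form of the criterion for projectivity by Fitting ideals, which is applied to equivariant modules in \cite[\S 1]{SKRYABIN}. The fact that faithful tensor functors reflect the vanishing of Schur functors is exploited in \cite{KAHN}. What appears to be new is the application of minors directly to the relations of the algebra of isomorphisms.

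In \S \ref{section:background}, we fix terminology and recall this algebra. The uniqueness theorem is proved in \S \ref{section:uniqueness}. Nothing in \S \ref{section:applications} is needed for that proof. There we deduce the description of $\ca{T}$ by its gerbe in the usual way, and we recover the scalar extension theorem and the characterization by a simple unit object of \cite[Theorems~3.2.1 and 4.1.1]{SCHAEPPI}.

\section{Background}\label{section:background}

\subsection{Tannakian categories}\label{section:tannakian}

Rings are commutative. A \emph{tensor category} is an additive symmetric monoidal category with biadditive tensor product, and a \emph{tensor functor} is an additive symmetric strong monoidal functor. We write $\one$ for the unit object and $X^{\vee}$ for the dual of $X$.

Let $k$ be a field, and let $\ca{T}$ be a small $k$-linear rigid abelian tensor category with $\End(\one)=k$. A \emph{fiber functor} over a $k$-scheme $S$ is an exact $k$-linear tensor functor $w \colon \ca{T} \rightarrow \QCoh(S)$. If $S=\Spec R$, we speak of a fiber functor over $R$. We assume throughout that $\ca{T}$ is \emph{Tannakian}, that is, that it has a fiber functor over some non-empty $S$.

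We use two basic facts: the object $\one$ is simple \cite[Proposition~1.17]{DELIGNE_MILNE}, and a monoidal natural transformation between tensor functors of rigid categories is invertible \cite[Proposition~1.13]{DELIGNE_MILNE}.

Since tensor functors preserve duals, each $w(X)$ is locally free of finite rank. Thus $w$ sends short exact sequences to locally split ones, and its pullback $w_T$ along any morphism $T \rightarrow S$ is again a fiber functor. In particular, $\ca{T}$ has a fiber functor over a field. We fix such a field $K \supseteq k$ and a fiber functor $v \colon \ca{T} \rightarrow \Vect_K$.

\subsection{The algebra of isomorphisms}\label{section:algebra}

Let $u$ and $w$ be fiber functors over $R$. Define the $R$-module $A(u,w)$ as the cokernel of
\begin{equation}\label{eqn:presentation}
\begin{aligned}
 \bigoplus_{g \colon X \rightarrow Y} u(Y)^{\vee} \otimes_R w(X) &\longrightarrow \bigoplus_{X} u(X)^{\vee} \otimes_R w(X), \\
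 \lambda \otimes x &\longmapsto \lambda \otimes w(g)x - u(g)^{\vee}\lambda \otimes x,
\end{aligned}
\end{equation}
where the sums run over the morphisms and the objects of $\ca{T}$. Write $[\lambda,x]$ for the class of $\lambda \otimes x$. The product $[\lambda,x][\mu,y]=[\lambda \otimes \mu, x \otimes y]$ is well defined because $\otimes$ is a functor. The relations given by the associativity, symmetry and unit constraints make $A(u,w)$ a commutative $R$-algebra. Its unit is the class $[1,1]$ from the summand $X=\one$. The construction commutes with base change.

For an $R$-algebra $B$, the $R$-linear maps $\varphi \colon A(u,w) \rightarrow B$ correspond to the natural transformations $\theta \colon w_B \rightarrow u_B$ via $\varphi[\lambda,x]=\lambda(\theta_X x)$, since the relations express naturality. Moreover, $\varphi$ is an algebra homomorphism precisely when $\theta$ is monoidal, and then $\theta$ is invertible. So $\Spec A(u,w)$ represents the monoidal isomorphisms from $w$ to $u$. For fiber functors over any $k$-scheme $S$, these spectra glue to a scheme $\Isom(w,u)$ which is affine over $S$.

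\section{Uniqueness of fiber functors}\label{section:uniqueness}

\subsection{Minors and ranks}\label{section:rank}

The following notion of rank requires neither kernels nor images, and it involves no division by $n!$.

\begin{dfn}
Let $f \colon X \rightarrow Y$ be a morphism in a tensor category $\ca{D}$. We put
\[
 a_n(f) = \sum_{\sigma \in \Sigma_n} \sgn(\sigma)\, \sigma \circ f^{\otimes n} \colon X^{\otimes n} \rightarrow Y^{\otimes n},
 \qquad
 \rk f = \sup \{ n \geq 0 \mid a_n(f) \neq 0 \}.
\]
A tensor functor $w$ from $\ca{D}$ to finitely generated projective $R$-modules is called \emph{pointwise faithful} if $w_{\kappa}=\kappa \otimes_R w$ is faithful for the residue field $\kappa$ of every prime ideal of $R$.
\end{dfn}

\begin{lemma}\label{lemma:rank}
If $w$ is pointwise faithful, then the cokernel of $w(f)$ is projective, and the linear map $w_{\kappa}(f)$ has rank $\rk f$ for every residue field $\kappa$.
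\end{lemma}

\begin{proof}
The cokernel is finitely presented, so we may assume that $R$ is local with residue field $\kappa$. Let $(m_{ij})$ be the matrix of $w(f)$ in any bases. The entry of $w(a_n(f))$ in row $(i_1,\ldots,i_n)$ and column $(j_1,\ldots,j_n)$ is $\det(m_{i_s j_t})_{s,t}$. Since $w_{\kappa}$ is faithful, we have $a_n(f) \neq 0$ if and only if some $n \times n$ minor is non-zero in $\kappa$. Hence $r=\rk f$ is the rank of $w_{\kappa}(f)$.

In particular, some $r \times r$ minor is a unit of $R$, so in suitable bases the matrix is
\[
 \begin{pmatrix} I_r & 0 \\ 0 & N \end{pmatrix}.
\]
The entries of $N$ are minors of size $r+1$. These vanish in $R$ itself, because $a_{r+1}(f)=0$. Thus $N=0$ and the cokernel is free.
\end{proof}

\subsection{A direct proof of faithful flatness}\label{section:proof}

We first compare an arbitrary fiber functor with the fixed one $v \colon \ca{T} \rightarrow \Vect_K$.

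\begin{thm}\label{thm:flat}
For every $K$-algebra $R$ and every fiber functor $w$ over $R$, the $R$-algebra $A(v_R,w)$ is faithfully flat.
\end{thm}

Deligne's theorem follows at once.

\begin{cor}\label{cor:uniqueness}
Let $w_1$ and $w_2$ be fiber functors of $\ca{T}$ over a $k$-scheme $S$. There is an affine faithfully flat morphism $p \colon T \rightarrow S$ such that $p^{\ast}w_1 \cong p^{\ast}w_2$ as tensor functors. Moreover, $\Isom(w_1,w_2)$ is faithfully flat over $S$.
\end{cor}

\begin{proof}
Pull $v$, $w_1$ and $w_2$ back to $S_K=S \times_k \Spec K$. By Theorem~\ref{thm:flat}, the scheme $T_i$ of isomorphisms from $w_i$ to $v$ is faithfully flat over $S_K$. Hence $T=T_1 \times_{S_K} T_2$ is affine and faithfully flat over $S$, and $w_1 \cong v \cong w_2$ over $T$.

The pullback of $\Isom(w_1,w_2)$ to $T$ is therefore $\Isom(v,v) \times_K T$. It is faithfully flat over $T$, as $\Isom(v,v)$ is a non-empty scheme over a field. Faithful flatness descends along $p$.
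\end{proof}

Let $K\ca{T}$ be the category with the objects of $\ca{T}$ and the spaces of morphisms $K \otimes_k \Hom(X,Y)$. It is a $K$-linear tensor category, in general not abelian. A fiber functor $w$ over a $K$-algebra extends to a tensor functor on $K\ca{T}$ by $w(c \otimes f)=c\,w(f)$.

\begin{lemma}\label{lemma:faithful}
This extension is pointwise faithful.
\end{lemma}

\begin{proof}
Each $w_{\kappa}$ is a fiber functor, so we may assume that $w$ is defined over a field $\kappa \supseteq K$. By duality, it suffices to consider morphisms $f \colon \one \rightarrow Y$. Write $f=\sum_{i=1}^n c_i \otimes f_i$ with the $f_i$ linearly independent over $k$. Then $(f_1,\ldots,f_n) \colon \one^{\oplus n} \rightarrow Y$ is a monomorphism in $\ca{T}$. Indeed, a non-zero kernel would contain a copy of the simple object $\one$, and since $\End(\one)=k$ this would be a $k$-linear relation among the $f_i$. By exactness, the induced map $\kappa^n \rightarrow w(Y)$ is injective. It sends $(c_1,\ldots,c_n)$ to $w(f)(1)$, so $w(f)=0$ implies $f=0$.
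\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
For a finite dimensional $K$-vector space $E$ with a chosen basis, let $E \otimes X$ denote the object $X^{\oplus \dim E}$ of $K\ca{T}$. A $K$-linear map $E \rightarrow E'$ gives a morphism $E \otimes X \rightarrow E' \otimes X$ through its matrix, and $w(E \otimes X)=E \otimes_K w(X)$ naturally in $E$ and $X$.

Let $D$ consist of finitely many objects of $\ca{T}$, including $\one$, and finitely many morphisms between them. Consider the morphism
\[
 f_D \colon P_D=\bigoplus_{(g \colon X \rightarrow Y) \in D} v(Y)^{\vee} \otimes X \longrightarrow Q_D=\bigoplus_{X \in D} v(X)^{\vee} \otimes X
\]
of $K\ca{T}$ which is given on the summand $g$ by $\id \otimes g - v(g)^{\vee} \otimes \id$. It does not depend on $w$, and $w(f_D)$ is the part of \eqref{eqn:presentation} indexed by $D$, for $u=v_R$. We thus have a filtered colimit
\[
 A(v_R,w)=\varinjlim\nolimits_D \coker w(f_D).
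\]
Its terms are projective by Lemmas~\ref{lemma:rank} and \ref{lemma:faithful}, so $A(v_R,w)$ is flat.

A flat algebra is faithfully flat if its fibers are non-zero. It therefore remains to show that $A(v_R,w) \neq 0$ when $R$ is a field. Let $e \colon \one \rightarrow Q_D$ be the inclusion of the summand $X=\one$, so that $w(e)(1)$ represents the unit $[1,1]$. The unit vanishes if and only if, for some $D$, the image of $w(e)$ lies in the image of $w(f_D)$. By the same two lemmas, this means that
\[
 \rk \bigl( (f_D,e) \colon P_D \oplus \one \rightarrow Q_D \bigr) = \rk f_D \quad \text{for some } D.
\]
This condition involves neither $w$ nor $R$. So $A(v_R,w)=0$ would imply $A(v,v)=0$. But the identity of $v$ gives an algebra homomorphism $A(v,v) \rightarrow K$.
\end{proof}

\section{Applications}\label{section:applications}

\subsection{The gerbe of fiber functors}\label{section:gerbe}

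By descent for quasi-coherent sheaves, the fiber functors of $\ca{T}$ form an $\mathit{fpqc}$-stack $G$ over $k$. An object $X$ defines the sheaf $w \mapsto w(X)$ on $G$. This gives a $k$-linear tensor functor from $\ca{T}$ to the category $\Coh(G)$ of finitely presented quasi-coherent sheaves.

\begin{thm}\label{thm:gerbe}
The stack $G$ is a gerbe with affine diagonal, $v \colon \Spec K \rightarrow G$ is an $\mathit{fpqc}$-cover, and $\ca{T} \rightarrow \Coh(G)$ is an equivalence.
\end{thm}

The deduction from Corollary~\ref{cor:uniqueness} is standard (compare \cite[\S\S 4, 6]{DELIGNE}), and we include it for completeness. It uses Beck's theorem in the following form \cite[\S 4]{DELIGNE}: a faithful exact functor $V$ between abelian categories which has a right adjoint $U$ identifies its domain with the category of coalgebras of the comonad $VU$.

\begin{lemma}\label{lemma:ind}
Let $\ca{A}$ be a small additive category such that $\Ind(\ca{A})$ is abelian, and let $w$ be a faithful additive functor from $\ca{A}$ to finitely generated $R$-modules. If its extension $W \colon \Ind(\ca{A}) \rightarrow \Mod_R$ is exact, then $W$ is faithful.
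\end{lemma}

\begin{proof}
Suppose that $W(M)=0$, where $M$ is a filtered colimit of objects $X_i \in \ca{A}$. Since $w(X_i)$ is finitely generated, $w$ kills some transition morphism $X_i \rightarrow X_j$, which is then zero. Hence $M=0$. An exact functor which reflects zero objects is faithful.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gerbe}]
The diagonal is affine by \S \ref{section:algebra}, and $G$ is a gerbe by Corollary~\ref{cor:uniqueness}. The pullback of $v$ along $w \colon S \rightarrow G$ is $\Isom(w_{S_K},v_{S_K}) \rightarrow S_K \rightarrow S$, which is affine and faithfully flat.

The extension $V \colon \Ind(\ca{T}) \rightarrow \Vect_K$ of $v$ is exact and preserves colimits, so it has a right adjoint $U$. It is faithful by Lemmas~\ref{lemma:faithful} and \ref{lemma:ind}. Every ind-object $M$ is the coend $\int^{X \in \ca{T}} \Hom(X,M) \otimes_k X$, by the Yoneda lemma and passage to filtered colimits. Therefore
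\[
 VU(N)=\int^X \Hom_K(v(X),N) \otimes_k v(X) = N \otimes_K L,
 \qquad
 L=\int^X v(X)^{\vee} \otimes_k v(X).
\]
Here $L$ is the algebra of \S \ref{section:algebra} for the two pullbacks of $v$ to $K \otimes_k K$, so $\Spec L=\Spec K \times_G \Spec K$. If $(b_i)$ is a basis of $v(X)$, the coaction on $v(X)$ is $x \mapsto \sum b_i \otimes [b_i^{\vee},x]$, which is the universal isomorphism between these two pullbacks. The counit and the comultiplication are
\[
 [\lambda,x] \mapsto \lambda(x), \qquad [\lambda,x] \mapsto \sum\nolimits_i [\lambda,b_i] \otimes [b_i^{\vee},x].
\]
They describe the identities and the composition of the groupoid $\Spec L \rightrightarrows \Spec K$. So the coalgebras of $VU$ are the descent data for the cover $v$. Beck's theorem and faithfully flat descent now give an equivalence $\Ind(\ca{T}) \simeq \QCoh(G)$ which extends $\ca{T} \rightarrow \Coh(G)$.

If $M$ corresponds to an object of $\Coh(G)$, then $V(M)$ is finite dimensional. Some morphism $Y \rightarrow M$ with $Y \in \ca{T}$ then becomes surjective under $V$, and so it is an epimorphism. The same reasoning applies to its kernel. Thus $M$ is the cokernel of a morphism of $\ca{T}$, and it lies in $\ca{T}$.
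\end{proof}

\subsection{Simple unit objects and scalar extension}\label{section:scalar_extension}

The rigidity statements which we bypassed are themselves consequences of Lemma~\ref{lemma:rank}. We write $\ca{C}_{\fp}$ for the category of finitely presentable objects of $\ca{C}$, and $[-,-]$ for the internal hom.

\begin{prop}\label{prop:simple_unit}
Let $\ca{C}$ be a locally finitely presentable abelian closed tensor category which is generated by objects with duals, and whose unit is finitely presentable and simple. If there is a faithful exact tensor functor $W \colon \ca{C} \rightarrow \Mod_R$, then $\ca{C}_{\fp}$ is Tannakian over the field $\End(\one)$.
\end{prop}

\begin{proof}
A non-zero morphism $X \rightarrow Y$ between objects with duals corresponds to a non-zero morphism $Y^{\vee} \otimes X \rightarrow \one$. The latter is an epimorphism, and it remains one under each $W_{\kappa}$. So $W$ is pointwise faithful on the objects with duals.

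These objects are finitely presentable because $\one$ is. As they generate, every $M \in \ca{C}_{\fp}$ is the cokernel of a morphism $X \rightarrow Y$ between two of them. By Lemma~\ref{lemma:rank}, the module $W(M)$ is finitely generated projective. For every $N$, the object $[M,N]$ is the kernel of $Y^{\vee} \otimes N \rightarrow X^{\vee} \otimes N$, so the canonical map $W[M,N] \rightarrow \Hom_R(WM,WN)$ is bijective. Hence $W$ sends $[M,\one] \otimes M \rightarrow [M,M]$ to an isomorphism. Being faithful and exact, $W$ reflects isomorphisms, so $M$ has a dual.

Thus $\ca{C}_{\fp}$ is the rigid tensor category of objects with duals. It is closed under cokernels in $\ca{C}$, and under kernels since $\ker f=(\coker f^{\vee})^{\vee}$. It is therefore abelian, and $W$ restricts to a fiber functor on it. Finally, $R \neq 0$ because $W$ is faithful.
\end{proof}

In \cite[Definition~2.1.1]{SCHAEPPI}, a finitely cocomplete $k$-linear tensor category $\ca{A}$ with right exact tensor product is called \emph{weakly Tannakian} if $\Ind(\ca{A})$ is abelian, every object is a quotient of one with a dual, and there is a faithful tensor functor to finitely presented modules over a $k$-algebra whose extension to ind-objects is exact.

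\begin{cor}
A weakly Tannakian category $\ca{A}$ whose unit is simple in $\Ind(\ca{A})$ is Tannakian.
\end{cor}

\begin{proof}
By Lemma~\ref{lemma:ind}, Proposition~\ref{prop:simple_unit} applies to $\ca{C}=\Ind(\ca{A})$, and $\ca{C}_{\fp} \simeq \ca{A}$.
\end{proof}

For a field extension $k'$ of $k$, the \emph{scalar extension} of $\ca{T}$ is the category of finitely presentable modules over the algebra $k' \otimes_k \one$ in $\Ind(\ca{T})$. For its description as a tensor product of categories, see \cite[Proposition~2.2.1]{SCHAEPPI}.

\begin{cor}
For every field extension $k'$ of $k$, the scalar extension of $\ca{T}$ is Tannakian over $k'$.
\end{cor}

\begin{proof}
Let $\ca{C}$ be the category of all modules over $k' \otimes_k \one$. It is generated by the modules $k' \otimes_k X$ with $X \in \ca{T}$, which are finitely presentable and have duals. The functor $V$ from the proof of Theorem~\ref{thm:gerbe} induces a faithful exact tensor functor $\ca{C} \rightarrow \Mod_{k' \otimes_k K}$.

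The object $\one$ stays simple in $\Ind(\ca{T})$, because a non-zero subobject receives a non-zero morphism from an object of $\ca{T}$. Since $\End(\one)=k$, the subobjects of the semisimple object $k' \otimes_k \one$ are the $I \otimes_k \one$ for $k$-subspaces $I \subseteq k'$. Such a subobject is a submodule only if $I$ is an ideal. So the unit of $\ca{C}$ is simple, with endomorphism ring $\Hom(\one,k' \otimes_k \one)=k'$, and Proposition~\ref{prop:simple_unit} applies.
\end{proof}

\end{document}
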